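\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ranking}{\textsc{Ranking}}
\newcommand{\M}{\mathrm{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Ranking on General Graphs with $k$ Disjoint Maximum Matchings:\\ A Tight $1-\Theta(1/\sqrt{k})$ Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The \ranking{} algorithm orders the vertices of a graph uniformly at random and, following that order, matches each free vertex to its first free neighbor. Derakhshan, Roghani, Saneian, and Yu [SODA 2026] proved that its approximation ratio on general graphs is at least $0.5469$, and Derakhshan and Yu [2026] raised this to $0.560$. On bipartite graphs, Karande, Mehta, and Tripathi [STOC 2011] showed that the ratio tends to $1$ as the number of disjoint perfect matchings grows.

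We prove such a guarantee for general graphs and determine its rate. If a graph has $k$ edge-disjoint maximum matchings, or is $k$-regular, the ratio is at least $1-1/\sqrt{k}-1/k$. A loss of order $1/\sqrt{k}$ occurs in both classes. The guarantee follows from an inequality that holds for every graph and every fractional matching. The same inequality shows that \ranking{} loses at most $\sqrt{3T\nu}$ edges in expectation on any graph with $T$ vertex types and matching number $\nu$. This is also tight up to a constant factor.

The difficulty in general graphs is that a neighbor of a vertex can make that vertex worse off. We bound the total effect of all such vertices by shifting ranks along alternating paths, and we absorb this effect into an explicit gain-sharing function.

\section{Introduction}

Karp, Vazirani, and Vazirani~\cite{KVV} proposed \ranking{} for online bipartite matching and showed that it attains the optimal ratio $1-1/e$. We study the version for general graphs~\cite{GT,CCWZ}, in which one random permutation serves as both the processing order and the preference order. It applies in two models.

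\paragraph{Oblivious Matching.} The edges are hidden, and the algorithm tests pairs of vertices in an order of its choice. It must accept any tested pair that is an edge with two free endpoints.

\paragraph{Online Matching with Random Vertex Arrivals.} The vertices arrive in random order. Each may be matched on arrival to a neighbor that is still waiting. Here \ranking{} chooses the neighbor that has waited longest, so it is the first-come, first-matched rule of stochastic matching theory~\cite{MBM}.

\medskip
On bipartite graphs, the worst-case ratio lies between $0.698$, due to Peng and Tang~\cite{PT} following Mahdian and Yan~\cite{MY}, and $0.727$~\cite{KMT}. On general graphs, the lower bound rose from $0.523$~\cite{CCWZ} and $0.526$~\cite{CCW} to $0.5469$~\cite{DRSY}, and then to $0.560$~\cite{DY}. Derakhshan and Yu~\cite{DY} also give better constants when short odd cycles are excluded, for example $0.615$ for odd girth at least $129$.

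The result closest to ours is that of Karande, Mehta, and Tripathi~\cite{KMT}, who prove a ratio of $1-O(1/\sqrt{k})$ for \emph{bipartite} graphs with $k$ disjoint perfect matchings. Bipartite analyses can use the fact that inserting a vertex never hurts its neighbors. This already fails on a triangle, and we know of no earlier counterpart of their theorem for general graphs.

\paragraph{Our Contribution.} We strengthen the constant guarantees of~\cite{DRSY,DY} to a guarantee that improves with the number of disjoint maximum matchings, at the optimal rate. No assumption is made on odd cycles.

\begin{theorem}\label{thm:main}
The worst-case approximation ratio of \ranking{} on general graphs with $k$ edge-disjoint maximum matchings lies between
\[
1-\frac1{\sqrt k}-\frac1k
\qquad\text{and}\qquad
1-\frac{\sqrt\pi}{4\sqrt k}+\frac3{4k}.
\]
The same lower bound holds on all $k$-regular graphs. For all large odd $k$, there is a $k$-regular graph on which the ratio is $1-\Omega(1/\sqrt k)$.
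\end{theorem}

The lower bound comes from a statement about arbitrary graphs. Let $\M$ denote the output of \ranking{}. For a fractional matching $z$, write $|z|=\sum_e z_e$ and $\eps_v=\max_{e\ni v}z_e$, with $\eps_v=0$ if $v$ is isolated.

\begin{theorem}\label{thm:frac}
Let $z$ be any fractional matching of any graph.
\begin{enumerate}
\item[(a)] $\E|\M|\ge |z|-\sqrt{\tfrac32\,|z|\sum_v\eps_v}$.
\item[(b)] If $k\ge1$ and $z_e\le1/k$ for all $e$, then $\E|\M|\ge\rho_k|z|$, where
\[
\rho_k=\frac{k}{k+1}\cdot\frac{4k+7-\sqrt{16k+25}}{4k+6}\ \ge\ 1-\frac1{\sqrt k}-\frac1k .
\]
\end{enumerate}
\end{theorem}

Say that $u$ and $v$ have the same \emph{type} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$.

\begin{corollary}\label{cor:types}
On a graph with $T$ types and matching number $\nu$, we have $\E|\M|\ge\nu-\sqrt{3T\nu}$. The order $\sqrt{T\nu}$ cannot be improved.
\end{corollary}

Table~\ref{tab} lists some values of $\rho_k$. The bound exceeds $0.560$ from $k=6$ on. From $k=16$ on it exceeds $0.727$, which no guarantee for all graphs can do. We do not improve the worst-case constant over all graphs, and we leave open the exact coefficient of $1/\sqrt k$.

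\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$k$&6&9&11&13&16&50&100&1000\\\hline
$\rho_k$&0.571&0.642&0.675&0.700&0.729&0.848&0.894&0.967\\\hline
\end{tabular}
\caption{The guarantee of Theorem~\ref{thm:frac}(b), rounded down.}\label{tab}
\end{table}

\section{Our Techniques}

We use gain sharing~\cite{DJK}, with shares that depend on the ranks of both endpoints as in~\cite{HTWZ,DRSY}. We start from a dominance property familiar from the bipartite analyses~\cite{KMT,MY}. An edge $uv$ is selected unless $u$ finds a better partner in $G-v$, or $v$ finds a better partner in $G-u$. Two errors arise when we turn this into a bound on the size of the matching.

\paragraph{Selected Edges.} The first error comes from the event that $uv$ itself is selected. A vertex has at most one partner, so this error is small on average over a fractional matching with small entries.

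\paragraph{Blockers.} The second error is specific to general graphs: $v$ may have a good partner in $G-u$ but not in $G$. We then call $u$ a \emph{blocker} of $v$. This extends the blockers of~\cite{DY}, which derive from the victims of Huang et al.~\cite{HKT}. Those papers use lower bounds on the number of blockers to collect compensation. We need an upper bound.

If $u$ blocks $v$, an alternating path leads from $u$ to $v$. We give each even vertex of this path the rank of the next even vertex, and give $v$ the rank of $u$. The matching of $G-v$ does not change, and the path can be recovered by reading it backwards. The map is therefore injective, which bounds all blockers of $v$ together. A fractional matching with entries at most $1/k$ pays only a $1/k$ share of this total. Rotating ranks along a path is an idea of Yoshida, Yamamoto, and Ito~\cite{YYI}, who used it for random greedy independent sets. The backward reading was suggested by the time reversibility of first-come, first-matched systems~\cite{ABMW,MBM}.

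\paragraph{Choosing the Gain-sharing Function.} Without the two errors, we would give the whole gain of an edge to its later endpoint. Smoothing this rule over a window of width $\delta$ costs $O(\delta)$ and makes both errors $O(1/(k\delta))$. This explains the rate $1/\sqrt k$. To obtain the coefficient $1$, we use a function defined by a quadratic equation.

\section{Preliminaries}

\subsection{Graph and Permutation Notation}

Let $G=(V,E)$ be a finite simple graph. A \emph{fractional matching} is a vector $z\in\mathbb{R}_{\ge0}^E$ with $\sum_{e\ni v}z_e\le1$ for every vertex $v$. Each vertex draws an independent uniform rank $x_v\in(0,1)$, and we assume that the ranks are distinct. For an induced subgraph $H$, let $\M(H,x)$ be the output of \ranking{} on $H$, and let $\M=\M(G,x)$. We write $\E[Z;\mathcal A]$ for $\E[Z\mathbf 1_{\mathcal A}]$. A maximum over the empty set is $0$.

\subsection{The \ranking{} Algorithm}

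We use two descriptions of the algorithm, whose equivalence is shown in~\cite{DRSY}.

\paragraph{Arrival View.} The vertices arrive by increasing rank. Each is matched to its earliest waiting neighbor, and it waits if it has none.

\paragraph{Greedy Probing View.} The edges $uv$ are probed in lexicographic order of $(\min\{x_u,x_v\},\max\{x_u,x_v\})$. An edge is selected if both endpoints are free. Edges that share a vertex are probed in the order of the ranks of their other endpoints.

\subsection{Matching Structures and Terminology}

Given a matching and a rank vector, let $p_v$ be the rank of the partner of $v$, with $p_v=\infty$ if $v$ is unmatched. An edge $yw$ is \emph{violated} if $x_y<p_w$ and $x_w<p_y$. The matching is \emph{stable} if no edge is violated.

\begin{fact}\label{fact:stable}
$\M(G,x)$ is the unique stable matching of $G$ under $x$.
\end{fact}
\begin{proof}
Stability says that every edge outside the matching meets a matching edge that is probed earlier. By induction along the probing order, exactly the greedy output has this property.
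\end{proof}

\begin{definition}
Let $t\in(0,1)$. A vertex $v$ is \emph{$t$-served} in $H$ if $p_v<t$ in $\M(H,x)$. A vertex $u\ne v$ is a \emph{$t$-blocker} of $v$ if $v$ is $t$-served in $G-u$ but not in $G$. The \emph{threshold} of $v$ is
\[
\tau_v(t)=\min\bigl\{1,\ \max\{p_w: w\in N(v),\ x_w<t\}\bigr\},
\]
where $p$ is computed in $\M(G-v,x)$. In particular, $\tau_v(t)$ does not depend on $x_v$.
\end{definition}

\begin{fact}\label{fact:thr}
The vertex $v$ is $t$-served in $G$ if and only if $x_v<\tau_v(t)$.
\end{fact}
\begin{proof}
The runs on $G$ and $G-v$ agree until $v$ is matched. Until then, a neighbor $w$ is free when $vw$ is probed exactly if $x_v<p_w$ in $\M(G-v,x)$. So $v$ is matched to the neighbor of smallest rank with this property, if there is one.
\end{proof}

\section{Structural Properties of \ranking{}}

\subsection{Alternating Path Lemma}

We use the following standard lemma.

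\begin{lemma}[{\cite[Lemma 4.1]{DRSY}}]\label{lem:path}
The symmetric difference of $\M(G,x)$ and $\M(G-u,x)$ is a path starting at $u$, possibly with no edges. Its edges belong alternately to $\M(G,x)$ and $\M(G-u,x)$, beginning with the former. Each vertex of the path has smaller rank than the vertex two steps further on.
\end{lemma}

Consequently, the edges of the path are probed in the order in which they occur on it.

\subsection{The Dominance Property}

\begin{claim}\label{claim:dom}
Fix an edge $uv$ and a rank vector with $x_u=a$ and $x_v=b$. Then $u$ is $b$-served in $G-v$, or $v$ is $a$-served in $G-u$, or $uv\in\M$.
\end{claim}
\begin{proof}
Suppose the first two alternatives fail, and add $uv$ to $\M(G-u-v,x)$. No edge avoiding $u$ and $v$ is violated. By Fact~\ref{fact:thr} applied to $G-v$, no neighbor $w\ne v$ of $u$ has both $x_w<b$ and $p_w>a$. So no edge at $u$ is violated, and the same holds at $v$. By Fact~\ref{fact:stable}, this matching is $\M$.
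\end{proof}

\subsection{Shifting Ranks Along an Alternating Path}

\begin{lemma}\label{lem:shift}
For every vertex $v$, every $t\in(0,1)$, and every bounded measurable $\psi:[0,1]\to[0,\infty)$,
\[
\sum_{u\ne v}\E\bigl[\psi(x_v);\ u\text{ is a $t$-blocker of }v\bigr]
\le \E\bigl[\tau_v(t)\,\psi(\tau_v(t));\ \tau_v(t)<1\bigr].
\]
\end{lemma}

\begin{proof}
Suppose $u$ is a $t$-blocker of $v$ under $x$. Then $v$ lies on the path of Lemma~\ref{lem:path}. Vertices at odd distance from $u$ are better off in $G$ than in $G-u$, so the path begins
\[
u=u_0,\ w_1,\ u_1,\ \dots,\ w_j,\ u_j=v\qquad(j\ge1).
\]
Put $a_i=x_{u_i}$ and $c_i=x_{w_i}$. Then $a_0<\dots<a_j$ and $c_1<\dots<c_j<t$.

Let $K=\M(G-v,x)$. In the run on $G$, the vertex $v$ is still free after $w_jv$ is probed. Hence $K$ contains every edge of $\M(G,x)$ that precedes $w_jv$. In particular:
\begin{itemize}
\item $K$ contains $u_{i-1}w_i$ for $1\le i\le j$;
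\item $K$ contains every edge of $\M(G-u,x)$ that precedes $w_jv$ and is not on the path.
\end{itemize}

Define $x'$ by $x'_{u_{i-1}}=a_i$ for $1\le i\le j$ and $x'_v=a_0$, leaving the other ranks unchanged. Let $p$ and $p'$ be the partner ranks in $K$ under $x$ and $x'$. On $G-v$ we have $x'\ge x$. The only partner ranks that change are
\[
p_{w_i}=a_{i-1},\qquad p'_{w_i}=a_i .
\]

\paragraph{Step 1: $\M(G-v,x')=K$.}
Suppose that an edge of $G-v$ is violated for $K$ under $x'$. It is not violated under $x$, so one of its endpoints is some $w_i$. Let $y$ be the other endpoint. Then
\[
x_y\le x'_y<a_i\qquad\text{and}\qquad c_i<p'_y .
\]
If $y=u$, then $p'_y=c_1\le c_i$, a contradiction. Otherwise consider the run on $G-u$ under $x$. It probes $w_iy$ before it selects $w_iu_i$. So $y$ was already matched, through an earlier edge $yy'$ with $x_{y'}<c_i$. There are three cases.
\begin{itemize}
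\item The edge $yy'$ is not on the path. Then it belongs to $K$, and $p'_y=x_{y'}<c_i$.
\item We have $y=w_h$ and $y'=u_h$ for some $h<i$. Then $p'_y=a_h=x_{y'}<c_i$.
\item We have $y=u_h$ and $y'=w_h$ for some $h<i$. Then $p'_y=c_{h+1}\le c_i$.
\end{itemize}
Each case contradicts $c_i<p'_y$. Thus $K$ is stable under $x'$, and Fact~\ref{fact:stable} applies.

\paragraph{Step 2: under $x'$, the threshold $\tau_v(t)$ equals $a_j$.}
Let $y$ be a neighbor of $v$ with $x'_y<t$. Then $x_y<t$. Since $v$ is not $t$-served under $x$, Fact~\ref{fact:thr} gives $p_y<a_j$, and so $p'_y\le a_j$. Equality holds for $y=w_j$.

\paragraph{Step 3: $x'$ determines $(u,x)$.}
By Step 1, $x'$ determines $K$ and $p'$. For a vertex $s\neq v$, define
\[
\ell(s)=\max\{p'_y:\ y\in N(s)\setminus\{v\},\ x'_y<p'_s\}.
\]
Take $s=u_i$ with $0\le i<j$. Every $y$ in this maximum has $x_y<c_{i+1}=p_{u_i}$. Stability of $K$ under $x$ then gives $p_y<a_i$. If $y$ is none of the $w_h$, then $p'_y=p_y<a_i$. If $y=w_h$, then $a_{h-1}<a_i$, so $h\le i$ and $p'_y=a_h\le a_i$. For $i\ge1$, the vertex $w_i$ attains the value $a_i$. Therefore
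\[
\ell(u_i)=a_i=x'_{u_{i-1}}>x'_v\quad(1\le i<j),\qquad \ell(u_0)<a_0=x'_v .
\]
By Step 2, $u_{j-1}$ is the vertex whose rank under $x'$ is $\tau_v(t)$. Start there, and move from $s$ to the vertex of rank $\ell(s)$ as long as $\ell(s)>x'_v$. This lists $u_{j-1},\dots,u_0$, from which we recover $u$ and $x$.

\paragraph{Step 4: counting.}
Condition on the set of rank values, so that all assignments of these values to the vertices are equally likely. The map $(u,x)\mapsto x'$ preserves this set and is injective. Under $x'$ we have $x'_v<\tau_v(t)=x_v<1$. Hence the left side of the lemma is at most
\[
\E\bigl[\psi(\tau_v(t));\ x_v<\tau_v(t)<1\bigr].
\]
This equals the right side, because $x_v$ is uniform and independent of $\tau_v(t)$.
\end{proof}

\section{Gain Sharing}

A \emph{kernel} is a bounded, measurable, symmetric function $\omega:[0,1]^2\to[0,\infty)$. A vertex of rank $a$ whose partner has rank $c$ receives the gain
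\[
g(a,c)=\int_c^1\omega(a,t)\,dt .
\]
For unmatched vertices, set $g(a,\infty)=\omega(a,\infty)=0$. From now on, $p_v$ refers to $\M$. Define the \emph{blocking cost} of $v$ by
\[
B_v=\int_0^1\E\bigl[\tau_v(t)\,\omega(\tau_v(t),t);\ \tau_v(t)<1\bigr]\,dt .
\]

\begin{lemma}\label{lem:master}
For every kernel $\omega$ and every fractional matching $z$,
\[
|z|\iint\omega\ \le\ \sum_v\E\,g(x_v,p_v)+\sum_v\eps_v\Bigl(B_v+\tfrac12\E\,\omega(x_v,p_v)\Bigr).
\]
\end{lemma}

\begin{proof}
Define
\begin{align*}
F_v(b,t)&=\Pr[v\text{ is $t$-served in }G\mid x_v=b],\\
H_{u\to v}(b,t)&=\Pr[u\text{ is a $t$-blocker of }v\mid x_v=b].
\end{align*}
Given $x_v=b$, the probability that $v$ is $t$-served in $G-u$ is at most $F_v(b,t)+H_{u\to v}(b,t)$. That event does not depend on $x_u$, so the same bound holds when we also condition on $x_u$. Claim~\ref{claim:dom} now gives, for every edge $uv$ and all $a\ne b$,
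\[
1\le F_u(a,b)+H_{v\to u}(a,b)+F_v(b,a)+H_{u\to v}(b,a)+\Pr[uv\in\M\mid x_u=a,\ x_v=b].
\]
Multiply by $z_{uv}\,\omega(a,b)$, integrate over $a$ and $b$, and sum over the edges. We bound the three kinds of terms.

First, $\iint\omega F_v=\E\,g(x_v,p_v)\ge0$, and its coefficient is $\sum_{e\ni v}z_e\le1$.

Second, Lemma~\ref{lem:shift} with $\psi=\omega(\cdot,t)$, integrated over $t$, gives
\[
\sum_{u\in N(v)}z_{uv}\iint\omega H_{u\to v}\le\eps_vB_v .
\]

Third, the remaining terms sum to $\E\sum_{uv\in\M}z_{uv}\,\omega(x_u,x_v)$. Since $z_{uv}\le(\eps_u+\eps_v)/2$, this is at most $\frac12\sum_v\eps_v\E\,\omega(x_v,p_v)$.
\end{proof}

When all entries of $z$ obey the same bound, the right side can be charged to the edges of $\M$. Write $g_1$ for the derivative of $g$ in its first argument, with $g_1(a,\infty)=0$.

\begin{corollary}\label{cor:edge}
Suppose that $z_e\le1/k$ for all $e$, that $\omega$ is continuously differentiable, and that for all $a,c\in[0,1]$,
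\begin{equation}\label{eq:cond}
g(a,c)+g(c,a)+\frac{\omega(a,c)+a\,g_1(a,c)+c\,g_1(c,a)}{k+1}\le1 .
\end{equation}
Then $\E|\M|\ge\frac{k}{k+1}\,|z|\iint\omega$.
\end{corollary}

\begin{proof}
Drop the restriction $\tau_v(t)<1$ from $B_v$, and write $\tau\omega(\tau,t)=\int_0^\tau\partial_b\bigl(b\,\omega(b,t)\bigr)\,db$. By Fact~\ref{fact:thr}, $\Pr[b<\tau_v(t)]=F_v(b,t)$. Hence
\[
0\le B_v\le\iint\partial_b\bigl(b\,\omega(b,t)\bigr)F_v(b,t)\,db\,dt
=\E\bigl[g(x_v,p_v)+x_v\,g_1(x_v,p_v)\bigr].
\]
In Lemma~\ref{lem:master}, replace each $\eps_v$ by $1/k$ and then insert this bound. An edge of $\M$ with ranks $a$ and $c$ contributes $(k+1)/k$ times the left side of~\eqref{eq:cond}.
\end{proof}

\section{An Explicit Gain-sharing Function}

Fix $k\ge1$. Put $\eta=1/(k+1)$ and $\varphi(s)=\eta s(3-s)/2$. On $[0,1]$ the function $\varphi$ is concave, and $\varphi'\ge\eta/2$. For $\alpha,\gamma\in[0,1]$, let $\Phi=\Phi(\alpha,\gamma)$ be the unique solution in $[0,\min\{\alpha,\gamma\}]$ of
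\begin{equation}\label{eq:Phi}
(\alpha-\Phi)(\gamma-\Phi)=\varphi(\Phi).
\end{equation}
The function $\Phi$ is symmetric and vanishes on both axes. It is smooth by the implicit function theorem, because $\alpha+\gamma-2\Phi+\varphi'(\Phi)>0$. Subscripts on $\Phi$ denote partial derivatives.

\begin{lemma}\label{lem:kernel}
The function $\omega(a,c)=\Phi_{\alpha\gamma}(1-a,1-c)$ is a kernel that satisfies~\eqref{eq:cond}, and
\[
\iint\omega=\frac{4k+7-\sqrt{16k+25}}{4k+6}\ge1-\sqrt\eta .
\]
\end{lemma}

\begin{proof}
Let $\alpha=1-a$ and $\gamma=1-c$, and abbreviate
\[
X=\alpha-\Phi,\qquad Y=\gamma-\Phi,\qquad D=X+Y+\varphi'(\Phi),\qquad \lambda=2+\eta,
\]
\[
P=Y/D,\qquad Q=X/D,\qquad r=\varphi'(\Phi)/D=1-P-Q .
\]
Differentiating~\eqref{eq:Phi} gives $\Phi_\alpha=P$ and $\Phi_\gamma=Q$. Hence $D_\alpha=1-\lambda P$ and $D_\gamma=1-\lambda Q$. Differentiating $DP=Y$ and $DQ=X$ then gives
\[
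D\Phi_{\alpha\gamma}=r+\lambda PQ,\qquad
-D\Phi_{\alpha\alpha}=2P-\lambda P^2,\qquad
-D\Phi_{\gamma\gamma}=2Q-\lambda Q^2 .
\]
In particular, $\omega\ge0$. Since $\Phi$ vanishes on the axes, we have $g(a,c)=P$, $g(c,a)=Q$, and $\iint\omega=\Phi(1,1)$.

Put $L=\Phi_{\alpha\gamma}-a\Phi_{\alpha\alpha}-c\Phi_{\gamma\gamma}$. Condition~\eqref{eq:cond} says that $\eta L\le r$, which is equivalent to
\begin{equation}\label{eq:goal}
DL\le\tfrac32-\Phi .
\end{equation}
Write $S=P+Q=1-r$. We have $a=1-\Phi-X$, $c=1-\Phi-Y$, and $XP=YQ=\varphi(\Phi)/D$. Substituting,
\[
DL=r+\lambda PQ\,(3-2\Phi)+(1-\Phi)(2S-\lambda S^2)-\frac{\varphi(\Phi)}{D}(4-\lambda S).
\]
Using $PQ\le S^2/4$ and collecting terms, we obtain
\[
DL-\bigl(\tfrac32-\Phi\bigr)\le\bigl(\Phi-\tfrac12\bigr)\Bigl(r^2+\frac{\eta S^2}{2}\Bigr)-\frac{\varphi(\Phi)}{D}(4-\lambda S).
\]
Concavity gives $\varphi(\Phi)\ge\Phi\varphi'(\Phi)$, and $\eta\le1/2$ gives $4-\lambda S\ge3/2$. So the subtracted term is at least $\frac32\Phi r$. This proves~\eqref{eq:goal} when $\Phi\le1/2$.

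If $\Phi>1/2$, then $X+Y\le1$ and $\eta/2\le\varphi'(\Phi)\le\eta$. Thus $D\le3/2$ and $r\ge\eta/3$. The first term is then at most $\frac\Phi2\bigl(r+\frac32r\bigr)=\frac54\Phi r$, and~\eqref{eq:goal} holds again.

Finally, $\Phi(1,1)$ is the smaller root of $(2k+3)s^2-(4k+7)s+2k+2=0$, which is the stated value. It satisfies $(1-\Phi(1,1))^2\le\varphi(1)=\eta$.
\end{proof}

\section{Hard Instances}

Both instances consist of a complete bipartite graph with sides $U$ and $W$ of equal size, together with some edges inside the sides. Let $\xi_i=+1$ if the $i$-th arrival is in $U$, and $\xi_i=-1$ otherwise. Put $S_j=\xi_1+\dots+\xi_j$.

\begin{claim}\label{claim:split}
Let $|U|=|W|=k$, and add all edges inside $U$. This graph has $k$ edge-disjoint perfect matchings, and $\E|\M|\le k-(\sqrt{\pi k}-3)/4$.
\end{claim}

\begin{proof}
The edges between the sides split into $k$ perfect matchings. At most one vertex of $U$ waits at any time. So for every $j$, at least $(S_j-1)/2$ edges inside $U$ are selected. Every edge meets $U$, so
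\[
|\M|\le k-\tfrac12\bigl(\max_jS_j-1\bigr).
\]
The reflection principle and the bound $\binom{2k}{k}\le4^k/\sqrt{\pi k}$ give
\[
\E\max_jS_j=\sum_{h=1}^k\frac{\binom{2k}{k+h}}{\binom{2k}{k}}
=\frac12\left(\frac{4^k}{\binom{2k}{k}}-1\right)\ge\frac{\sqrt{\pi k}-1}{2}.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:regular}
Let $|U|=|W|=m$ be even, and add a perfect matching inside each side. On this $(m+1)$-regular graph, \ranking{} leaves $\Omega(\sqrt m)$ vertices unmatched in expectation as $m\to\infty$.
\end{claim}

The proof appears under Deferred Proofs.

\section{Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
For (a), assume $|z|>0$. Let $0<\delta\le1$, and take $\omega(a,c)=\frac1{2\delta}\mathbf 1[|a-c|\le\delta]$. Then $\iint\omega=1-\delta/2$. The gain $g(a,c)$ is at most the truncation of $\frac12+\frac{a-c}{2\delta}$ to $[0,1]$, so $g(a,c)+g(c,a)\le1$. Both $B_v$ and $\omega$ are at most $1/(2\delta)$. Lemma~\ref{lem:master} gives
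\[
\E|\M|\ge|z|-\frac\delta2|z|-\frac3{4\delta}\sum_v\eps_v .
\]
Choose $\delta^2=3\sum_v\eps_v/(2|z|)$. If this exceeds $1$, the claimed bound is negative and there is nothing to prove.

Part (b) follows from Corollary~\ref{cor:edge} and Lemma~\ref{lem:kernel}. The lemma also gives $\rho_k\ge(1-\eta)(1-\sqrt\eta)\ge1-1/\sqrt k-1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has $k$ edge-disjoint maximum matchings, let $z$ be their average. If $G$ is $k$-regular, let $z_e=1/k$ for all $e$, so that $|z|=|V|/2$. In both cases $|z|$ is at least the matching number, and Theorem~\ref{thm:frac}(b) gives the lower bound. The upper bounds follow from Claims~\ref{claim:split} and~\ref{claim:regular}, since both graphs have perfect matchings.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:types}]
Every permutation of $V$ that preserves types is an automorphism. Let $z$ be the average of a maximum matching over these permutations, so that $|z|=\nu$. Suppose the type of $v$ has $n_v$ vertices, and let $uv$ be an edge. By symmetry and the constraint at $u$, we have $z_{uv}\le1/n_v$ if $u$ has another type, and $z_{uv}\le1/(n_v-1)\le 2/n_v$ otherwise. Hence $\sum_v\eps_v\le2T$, and Theorem~\ref{thm:frac}(a) gives the bound.

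For tightness, let $T$ be even and take $T/2$ disjoint copies of the graph in Claim~\ref{claim:split}, with $k\ge4$. Then $\nu=kT/2$, and the expected loss is $\Omega(T\sqrt k)=\Omega(\sqrt{T\nu})$.
\end{proof}

\section*{Deferred Proofs}

\begin{proof}[Proof of Claim~\ref{claim:regular}]
Let $n=2m$, and call the endpoints of an added edge \emph{mates}. Let $I_j$ be the number of selected edges inside $U$ minus the number inside $W$, after $j$ arrivals. The waiting vertices always lie on one side. Their number, counted positively for $U$ and negatively for $W$, is
\[
Q_j=S_j-2I_j .
\]
We must show that $\E|Q_n|=\Omega(\sqrt n)$.

The process $Q$ moves by $\pm1$ in each step. While $Q$ is positive $I$ cannot decrease, and while $Q$ is negative $I$ cannot increase. Looking back to the last zero of $Q$ therefore gives $|Q_j|\le2\max_i|S_i|$.

\paragraph{A typical event.} With probability $1-o(1)$ we have $\max_i|S_i|\le n^{0.51}$. Put $\Delta=\lceil n^{0.52}\rceil$. For large $n$, any $\Delta$ consecutive arrivals then include more than $2n^{0.51}$ vertices of each side. So no vertex waits for more than $\Delta$ steps.

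Given $\xi$, the mates form a uniformly random pairing of the positions of each side. Fix a side and an interval of at most $\Delta$ positions ending at $j-1$. Suppose that this side has $h$ positions in the interval and $r_j$ positions from $j$ onwards. With probability $1-o(1)$, the following hold for all such choices:
\begin{enumerate}
\item[(i)] only $O(n^{0.3})$ of the $h$ positions have their mate within distance $\Delta$;
\item[(ii)] $hr_j/m+O(n^{0.3})$ of them have their mate at position $j$ or later.
\end{enumerate}
To see this, expose the mates of the $h$ positions one at a time. A position that is not yet paired has conditional probability $O(\Delta/m)$ of the event in (i), and $r_j/m+O(\Delta/m)$ of the event in (ii). Each position that is already paired corresponds to an earlier occurrence of the event in (i). Azuma's inequality bounds the failure probability by $\exp(-\Omega(n^{0.08}))$, and a union bound applies.

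\paragraph{The drift of $I$.} Before step $j$, reveal $\xi$ and all pairs of mates within the first $j-1$ positions. An added edge can be selected at step $j$ only if the arrival is on the waiting side. In that case its conditional probability is $N_j/r_j$, where $N_j$ counts the waiting vertices whose mates have not arrived.

Apply (i) and (ii) to the interval from the oldest waiting vertex to position $j-1$. A vertex of the waiting side in this interval cannot have been matched across the sides, since the oldest vertex has waited throughout. So it is either waiting or matched to its mate, which is then within distance $\Delta$. Hence $h=|Q_{j-1}|+O(n^{0.3})$, and $N_j$ is exactly the count in (ii). It follows that
\[
N_j/r_j=|Q_{j-1}|/m+O(n^{0.3}/r_j).
\]
On the typical event, these errors sum to $O(n^{0.3}\log n)$, and the conditional probabilities sum to $O(n^{0.51})$. Stop the process if the latter sum would exceed this bound, and apply Doob's $L^2$ inequality to the compensated counts of selected edges inside $U$ and inside $W$. With probability $1-o(1)$, only $O(n^{0.51})$ added edges are selected and, uniformly in $j$,
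\[
I_j=\frac1m\sum_{i\le j}Q_{i-1}\mathbf 1[\xi_iQ_{i-1}>0]+o(\sqrt n)
=\frac1n\sum_{i\le j}\bigl(Q_{i-1}+|Q_{i-1}|\,\xi_i\bigr)+o(\sqrt n).
\]
We have $\xi_i=(Q_i-Q_{i-1})+2(I_i-I_{i-1})$, and
\[
\sum_{i\le j}|Q_{i-1}|(Q_i-Q_{i-1})=\tfrac12Q_j|Q_j|+O(n).
\]
Therefore $\sum_{i\le j}|Q_{i-1}|\,\xi_i=O(n^{1.02})$. We conclude that, uniformly in $j$,
\[
Q_j=S_j-\frac2n\sum_{i<j}Q_i+o(\sqrt n).
\]

\paragraph{The limit.} Solving this recurrence and using $S_n=0$ gives
\[
Q_n=-\frac2n\sum_{i<n}\Bigl(1-\frac2n\Bigr)^{n-1-i}S_i+o(\sqrt n)
\]
with probability $1-o(1)$. The process $S_{\lfloor nt\rfloor}/\sqrt n$ converges in distribution to a standard Brownian bridge $Z_t$. So $Q_n/\sqrt n$ converges in distribution to $-2\int_0^1e^{-2(1-t)}Z_t\,dt$. This Gaussian variable has positive variance, because the covariance of the bridge is positive on $(0,1)^2$. Hence $\E|Q_n|=\Omega(\sqrt n)$.
\end{proof}

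\begin{thebibliography}{99}
\bibitem{ABMW} I.~Adan, A.~Bu\v{s}i\'c, J.~Mairesse, and G.~Weiss. Reversibility and further properties of FCFS infinite bipartite matching. \emph{Mathematics of Operations Research}, 2018.
\bibitem{CCW} T.-H.~H.~Chan, F.~Chen, and X.~Wu. Analyzing node-weighted oblivious matching problem via continuous LP with jump discontinuity. \emph{ACM Transactions on Algorithms}, 2018.
\bibitem{CCWZ} T.-H.~H.~Chan, F.~Chen, X.~Wu, and Z.~Zhao. Ranking on arbitrary graphs: Rematch via continuous linear programming. \emph{SIAM Journal on Computing}, 2018.
\bibitem{DRSY} M.~Derakhshan, M.~Roghani, M.~Saneian, and T.~Yu. Improved approximation for Ranking on general graphs. \emph{SODA}, 2026. arXiv:2511.06504.
\bibitem{DY} M.~Derakhshan and T.~Yu. A unified framework for analysis of randomized greedy matching algorithms. arXiv:2604.00331, 2026.
\bibitem{DJK} N.~R.~Devanur, K.~Jain, and R.~D.~Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. \emph{SODA}, 2013.
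\bibitem{GT} G.~Goel and P.~Tripathi. Matching with our eyes closed. \emph{FOCS}, 2012.
\bibitem{HKT} Z.~Huang, N.~Kang, Z.~G.~Tang, X.~Wu, Y.~Zhang, and X.~Zhu. Fully online matching. \emph{Journal of the ACM}, 2020.
\bibitem{HTWZ} Z.~Huang, Z.~G.~Tang, X.~Wu, and Y.~Zhang. Online vertex-weighted bipartite matching: Beating $1-1/e$ with random arrivals. \emph{ACM Transactions on Algorithms}, 2019.
\bibitem{KMT} C.~Karande, A.~Mehta, and P.~Tripathi. Online bipartite matching with unknown distributions. \emph{STOC}, 2011.
\bibitem{KVV} R.~M.~Karp, U.~V.~Vazirani, and V.~V.~Vazirani. An optimal algorithm for on-line bipartite matching. \emph{STOC}, 1990.
\bibitem{MY} M.~Mahdian and Q.~Yan. Online bipartite matching with random arrivals: An approach based on strongly factor-revealing LPs. \emph{STOC}, 2011.
\bibitem{MBM} P.~Moyal, A.~Bu\v{s}i\'c, and J.~Mairesse. A product form for the general stochastic matching model. \emph{Journal of Applied Probability}, 2021.
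\bibitem{PT} B.~Peng and Z.~G.~Tang. Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.
\bibitem{YYI} Y.~Yoshida, M.~Yamamoto, and H.~Ito. An improved constant-time approximation algorithm for maximum matchings. \emph{STOC}, 2009.
\end{thebibliography}

\end{document}
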